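# A short proof that Kähler–Ricci shrinkers are simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that complete shrinking gradient Kähler–Ricci solitons are simply connected, and that smooth polarized Fano fibrations have no nontrivial finite covers. One application of Stokes' theorem shows that $\bar\partial$-closed $(0,q)$-forms on the minimum set $Z$ of the potential extend, along the gradient flow, to $\bar\partial$-closed weighted $L^2$ forms on the whole manifold. Hörmander's theorem then gives $\chi(Z,\mathcal O_Z)=1$, and the ordinary Riemann–Roch theorem on the compact manifold $Z$ rules out covers. The proof uses no birational geometry, Kähler reduction or equivariant index theory.

## 1. Introduction

A *Kähler–Ricci shrinker* is a connected complete Kähler manifold $(M,g,J,\omega)$ with a smooth real function $f$ such that $\operatorname{Ric}_g+\operatorname{Hess}f=g$. Equivalently, $\nabla f$ is real holomorphic and
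$$\operatorname{Ric}(\omega)+i\partial\bar\partial f=\omega .$$

A *smooth polarized Fano fibration* [SZ, Es] is a smooth complex variety $M$ with an algebraic action of a compact torus $T$ and an element $X\in\operatorname{Lie}T$, subject to two conditions:

- The ring $R$ of regular functions is finitely generated, $M\to\operatorname{Spec}R$ is a proper surjection, and $K_M^{-1}$ is relatively ample.
- In the weight decomposition $R=\bigoplus_\lambda R_\lambda$ we have $R_0=\mathbb C$, and $\langle\lambda,X\rangle>0$ for every nonzero weight $\lambda$ that occurs.

**Theorem 1** (Esparza; Sun–Zhang).

(a) *Every Kähler–Ricci shrinker is simply connected.*

(b) *Every connected finite étale cover of a smooth polarized Fano fibration has degree one.*

### Previous proofs

Esparza [Es] proves (b) by combining a vanishing theorem and Morse–Bott theory with Wu's equivariant Riemann–Roch formula for noncompact manifolds [Wu]. He deduces (a) from Wylie's theorem that $\pi_1(M)$ is finite [Wy] and the theorem of Sun–Zhang that every shrinker is a polarized Fano fibration [SZ, Theorem 3.1]. The latter rests on Birkar's boundedness theorem for varieties of Fano type.

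Sun and Zhang independently proved (a) using Kähler reduction and results from birational geometry [SZ, Proposition 3.10]; see also the introduction of [Es]. Their reductions are singular quotients, formed after perturbing the soliton field to a circle action with proper moment map. Hallgren and Zhang [HZ, Theorem C] extended this approach to singular shrinkers arising as noncollapsed limits. These are the proofs known to me.

### What is new

The contribution is a simpler proof of both parts of Theorem 1, with no additional hypotheses. It reduces the problem to a compact smooth manifold through the following statement.

**Theorem 2.** *Let $(M,\omega)$ be a connected complete Kähler manifold. Let $f\colon M\to\mathbb R$ be smooth, proper and bounded below, with $\nabla f$ real holomorphic. Assume one of the following.*

- **(S)** $\operatorname{Ric}(\omega)+i\partial\bar\partial f=\omega$.
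- **(F)** *$\operatorname{Ric}(\omega)+i\partial\bar\partial F_0\ge c\,\omega$ for some smooth $F_0$ and some constant $c>0$, and $M$ carries a smooth proper plurisubharmonic function $\psi\ge0$.*

*Then the set $Z$ where $f$ attains its minimum is a connected compact complex manifold, and $H^q(Z,\mathcal O_Z)=0$ for $q\geq1$. In particular $\chi(Z,\mathcal O_Z)=1$.*

The main step is the elementary estimate in Lemma 3. It replaces the equivariant index formula and the birational geometry, and it also yields the connectedness of $Z$. We need no information about the other critical points of $f$. In particular, we never need the critical set to be compact, which is the crucial point in the algebraicity theorem of [SZ].

### Results used

Apart from basic differential and algebraic geometry, we use three textbook theorems and the standard growth estimates for shrinkers.

**(A) Hörmander, Andreotti–Vesentini** [De, Chapter VIII, Theorems 4.5 and 6.1]. Let $(M,\omega)$ be a complete Kähler manifold of complex dimension $n$. Suppose $\operatorname{Ric}(\omega)+i\partial\bar\partial F\ge c\,\omega$ with $F$ smooth and $c>0$. If $q\ge1$ and $\beta$ is a $(0,q)$-form with $\int_M|\beta|^2e^{-F}\omega^n<\infty$ and $\bar\partial\beta=0$ as a current, then $\beta=\bar\partial\eta$ for some $\eta\in L^2_{\rm loc}$.

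This is the usual theorem for $(n,q)$-forms with values in a positive line bundle, applied to $K_M^{-1}$ with the metric $e^{-F}\det(g_{j\bar k})$.

**(B) Dolbeault's theorem for currents** [GH, Chapter 3, §1]. On a complex manifold, a smooth form that is $\bar\partial$ of a current is $\bar\partial$ of a smooth form.

**(C) Hirzebruch–Riemann–Roch** [Hi]. For a compact complex manifold $Z$ we have $\chi(Z,\mathcal O_Z)=\int_Z\operatorname{td}(Z)$. Hence passing to an unramified cover of degree $m$ multiplies $\chi(\mathcal O)$ by $m$.

**(D) Cao–Zhou** [CZ, Theorems 1.1 and 1.2]. On a complete noncompact gradient shrinking Ricci soliton, $f$ grows quadratically in the distance from a fixed point, and the volume of balls grows at most polynomially. Thus on every shrinker $f$ is proper and bounded below, and $\int_Me^{-f}\omega^n<\infty$.

### Sources of the ideas

Ruling out covers by means of $\chi(\mathcal O)=1$ is the classical argument for Fano manifolds [Ko], and is also the starting point of [Es]. The computation in Lemma 3 is the familiar invariance of Duistermaat–Heckman integrals [DH], applied here to the graph of the gradient flow. Lemma 4 is standard and goes back in essence to Frankel [Fr]. Limits of forms pulled back by a gradient flow are the subject of Harvey–Lawson [HL]. For $\mathbb C^*$-actions on compact Kähler manifolds, the relation between the Dolbeault cohomology of the manifold and that of the fixed components is due to Carrell–Sommese [CS].

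## 2. Extending forms from the minimum set

In this section $(M,\omega)$ is any Kähler manifold of complex dimension $n$, with $\omega=g(J\cdot,\cdot)$. The function $f$ is smooth and proper, $\min f=0$, and $\nabla f$ is real holomorphic. No curvature assumption is made.

Put $\xi=J\nabla f$, so that $\iota_\xi\omega=-df$. The field $\xi$ preserves $J$ and $\omega$, so it is Killing.

Let $\varphi_t$ be the flow of $-\nabla f$. It preserves the compact sublevel sets of $f$, so it exists for all $t\ge0$. Each $\varphi_t$ is holomorphic and preserves $\nabla f$, hence also $\xi$. Moreover $0\le f\circ\varphi_t\le f$.

**Lemma 3.** *Let $w\colon[0,\infty)\to[0,\infty)$ be smooth and nonincreasing. For every bounded smooth $(0,q)$-form $\gamma$ on $M$ and every $t\ge0$,*
$$\int_M|\varphi_t^*\gamma|^2\,w(f)\,\omega^n\;\le\;2^n\sup_M|\gamma|^2\int_Mw(f)\,\omega^n .$$

*Proof.* Set
$$\sigma=\tfrac12(\omega+\varphi_t^*\omega),\qquad h=\tfrac12(f+f\circ\varphi_t),\qquad\theta=-\tfrac12\varphi_t^*(\iota_{\nabla f}\omega).$$
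Then $\sigma$ is a Kähler form, $f/2\le h\le f$, and
$$\iota_\xi\sigma=-dh,\qquad\partial_t\sigma=d\theta,\qquad\partial_th=-\tfrac12|\nabla f|^2\circ\varphi_t=\theta(\xi).$$
The form $\theta\wedge\sigma^n$ vanishes for degree reasons. Contracting it with $\xi$ gives $\theta(\xi)\,\sigma^n=n\,dh\wedge\theta\wedge\sigma^{n-1}$. So for any smooth compactly supported function $u$ on $[0,\infty)$,
$$\partial_t\bigl(u(h)\,\sigma^n\bigr)=u'(h)\,\theta(\xi)\,\sigma^n+n\,u(h)\,d\theta\wedge\sigma^{n-1}=n\,d\bigl(u(h)\,\theta\wedge\sigma^{n-1}\bigr).$$
Since $h\ge f/2$, these forms are supported in a compact set independent of $t$. By Stokes' theorem, $\int_Mu(h)\sigma^n$ is independent of $t$, so it equals its initial value $\int_Mu(f)\omega^n$. Letting $u\ge0$ increase to $w$, and using $h\le f$, we obtain
$$\int_Mw(f)\,\sigma^n\le\int_Mw(h)\,\sigma^n=\int_Mw(f)\,\omega^n.\tag{1}$$

Now let $s_1,\dots,s_n$ be the singular values of the complex linear map $d\varphi_t$ at a point. In suitable unitary coframes, pullback multiplies the coefficient of a $(0,q)$-form with multi-index $I$ by $\prod_{j\in I}s_j$. Therefore
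$$|\varphi_t^*\gamma|^2\,\omega^n\le\sup_M|\gamma|^2\prod_{j=1}^n(1+s_j^2)\,\omega^n=2^n\sup_M|\gamma|^2\,\sigma^n .$$
Multiply by $w(f)$, integrate, and apply (1). ∎

Let $Z$ be a connected component of $f^{-1}(0)$. Its *basin* $U$ is the set of $x\in M$ for which $\varphi_t(x)$ converges, as $t\to\infty$, to a point $r(x)\in Z$.

**Lemma 4.** *$Z$ is a compact complex submanifold, $U$ is an open neighbourhood of $Z$, and $r\colon U\to Z$ is a holomorphic retraction.*

*Proof.* A Killing field is linear in normal coordinates centred at any of its zeros. So the critical set $\{\xi=0\}$ of $f$ is locally a submanifold, with tangent space $\ker\nabla\xi=\ker\operatorname{Hess}f$. This space is $J$-invariant because $\xi$ is holomorphic. Since $f$ is locally constant on its critical set, $Z$ is a component of that set. Thus $Z$ is a compact complex submanifold, and $\operatorname{Hess}f$ is positive definite on its normal bundle.

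It follows that on a small closed tubular neighbourhood $N$ of $Z$, both $f$ and $|\nabla f|^2$ are comparable to $\operatorname{dist}(\cdot,Z)^2$. Hence $af\le|\nabla f|^2\le bf$ on $N$, for some constants $a,b>0$. For small $\varepsilon>0$, the set $V=N\cap\{f<\varepsilon\}$ misses $\partial N$, so it is open and $\varphi_t(V)\subset V$. For $x\in V$ we then have
$$f(\varphi_t(x))\le\varepsilon e^{-at},\qquad|\partial_t\varphi_t(x)|^2\le b\varepsilon e^{-at}.$$
So the holomorphic maps $\varphi_t$ converge uniformly on $V$ to a map into $Z$. The limit is holomorphic and fixes $Z$ pointwise. Finally, $U=\bigcup_{t\ge0}\varphi_t^{-1}(V)$, and $r=r|_V\circ\varphi_t$ on $\varphi_t^{-1}(V)$. ∎

**Proposition 5.** *Let $\alpha$ be a smooth $\bar\partial$-closed $(0,q)$-form on $Z$, with $q\ge0$. Define $\beta=r^*\alpha$ on $U$ and $\beta=0$ on $M\setminus U$. Then $\beta\in L^2_{\rm loc}(M)$, and $\bar\partial\beta=0$ as a current on all of $M$. If $\int_Me^{-f}\omega^n<\infty$, then $\int_M|\beta|^2e^{-f}\omega^n<\infty$.*

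*Proof.* Choose $\rho\in C_c^\infty(U)$ equal to $1$ near $Z$. Then $\gamma=\rho\,r^*\alpha$ is a smooth compactly supported form on $M$, and $\bar\partial\gamma$ vanishes near $Z$.

A trajectory of the flow either converges to a point of $Z$ or never meets $U$. Also $r\circ\varphi_t=r$ on $U$. So at each point of $M$,
$$\varphi_t^*\gamma=\beta\quad\text{and}\quad\varphi_t^*\bar\partial\gamma=0\tag{2}$$
for all sufficiently large $t$.

Let $K\subset M$ be compact. Apply Lemma 3 to $\gamma$ and to $\bar\partial\gamma$, with $w$ compactly supported and equal to $1$ on $f(K)$. This shows that $\varphi_t^*\gamma$ and $\varphi_t^*\bar\partial\gamma$ are bounded in $L^2(K)$, uniformly in $t$. By Fatou's lemma, $\beta\in L^2(K)$. The same argument with $w(s)=e^{-s}$ proves the last assertion of the proposition.

By dominated convergence, the volume of the subset of $K$ where (2) fails at time $t$ tends to zero. The $L^2$ bounds and the Cauchy–Schwarz inequality therefore give
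$$\varphi_t^*\gamma\to\beta,\qquad\bar\partial(\varphi_t^*\gamma)=\varphi_t^*\bar\partial\gamma\to0\qquad\text{in }L^1(K).$$
As $K$ is arbitrary, $\bar\partial\beta=0$. ∎

## 3. Proof of Theorem 2

Add a constant to $f$ so that $\min f=0$. Let $Z$ be a component of $f^{-1}(0)$, with basin $U$. By Lemma 4 it is a compact complex manifold.

*Connectedness.* Apply Proposition 5 with $q=0$ and $\alpha=1$. The indicator function $1_U$ satisfies $\bar\partial1_U=0$. It is real, so $d1_U=0$. Since $M$ is connected and $U$ is nonempty and open, $1_U=1$ almost everywhere. A second component of $f^{-1}(0)$ would have a nonempty open basin disjoint from $U$, which is impossible. Hence $Z=f^{-1}(0)$.

*Vanishing.* Let $\alpha$ be a smooth $\bar\partial$-closed $(0,q)$-form on $Z$ with $q\ge1$, and let $\beta$ be its extension from Proposition 5. We choose a weight $F$ for which (A) applies to $\beta$.

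- In case (S), take $F=f$. Then $\int_M|\beta|^2e^{-F}\omega^n<\infty$ by (D) and Proposition 5.
- In case (F), take $F=F_0+\kappa(\psi)$ with $\kappa$ smooth, convex and increasing, so that $i\partial\bar\partial\kappa(\psi)\ge0$. Since $\beta\in L^2_{\rm loc}$ and $\psi$ is proper, $\int_M|\beta|^2e^{-F}\omega^n<\infty$ if $\kappa$ grows fast enough.

By (A), $\beta$ is $\bar\partial$-exact as a current on $M$. On $U$ it equals the smooth form $r^*\alpha$, so (B) gives a smooth $(0,q-1)$-form $\eta$ on $U$ with $r^*\alpha=\bar\partial\eta$. Restricting to $Z$ gives $\alpha=\bar\partial(\eta|_Z)$. Thus $H^q(Z,\mathcal O_Z)=0$. ∎

## 4. Proof of Theorem 1

Suppose $(M,\omega,f)$ satisfies the hypotheses of Theorem 2, and let $p\colon\widetilde M\to M$ be a connected cover of finite degree $m$. Since $p$ is a proper local biholomorphism, the pulled-back data satisfy the same hypotheses. The minimum set of $f\circ p$ is $\widetilde Z=p^{-1}(Z)$, which covers $Z$ with degree $m$. Theorem 2, applied to both $M$ and $\widetilde M$, and (C) give
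$$1=\chi(\widetilde Z,\mathcal O_{\widetilde Z})=m\,\chi(Z,\mathcal O_Z)=m.\tag{3}$$

**(a)** By (D), a shrinker satisfies the hypotheses of Theorem 2, case (S). Its universal cover $p\colon\widetilde M\to M$ is again a shrinker, so $f\circ p$ is proper by (D). A fibre of $p$ is a closed discrete subset of a compact level set of $f\circ p$, so it is finite. By (3), $p$ has degree one, and $M$ is simply connected.

**(b)** By (3), it suffices to equip a smooth polarized Fano fibration with data as in case (F). We use the usual equivariant embedding, as in [SZ, Es].

Choose homogeneous generators $z_1,\dots,z_d$ of $R$ with nonzero weights. By relative ampleness and properness, for some $k\geq 1$ there are sections $y_0,\dots,y_l$ of $K_M^{-k}$ without common zeros such that
$$(z,[y])\colon M\longrightarrow\mathbb C^d\times\mathbb P^l$$
is a closed embedding. Replacing these sections by all their weight components, we may assume that each is homogeneous. Up to the sign convention for weights, $X$ then acts as the restriction of the holomorphic vector field $\xi$ that generates
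$$z_j\mapsto e^{ia_j\tau}z_j,\qquad y_j\mapsto e^{ib_j\tau}y_j\qquad(\tau\in\mathbb R),$$
where $a_j>0$ and $b_j\in\mathbb R$. Put
$$\omega=i\partial\bar\partial\bigl(|z|^2+\log|y|^2\bigr),\qquad f=\sum_ja_j|z_j|^2+\frac{\sum_jb_j|y_j|^2}{|y|^2},\qquad\psi=|z|^2 .$$

Since $M$ is closed in $\mathbb C^d\times\mathbb P^l$, the Kähler metric $\omega$ is complete on $M$, and $f$ and $\psi$ are proper and bounded below. The function $\psi$ is plurisubharmonic.

The identity $\iota_\xi\omega=-df$ holds on $\mathbb C^d\times\mathbb P^l$, and it restricts to $M$ because $\xi$ is tangent to $M$. So $\nabla f=-J\xi$ is real holomorphic on $M$.

Finally, the Fubini–Study metric on $K_M^{-k}=\mathcal O(1)|_M$, multiplied by $e^{-|z|^2}$, has curvature form $\omega$. Writing its $k$-th root as $e^{-F_0}$ times the metric on $K_M^{-1}$ induced by $\omega$, we get
$$\operatorname{Ric}(\omega)+i\partial\bar\partial F_0=\omega/k .$$
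Thus (F) holds. ∎

## References

[CS] J. B. Carrell and A. J. Sommese, *Some topological aspects of $\mathbb C^*$ actions on compact Kaehler manifolds*, Comment. Math. Helv. 54 (1979), 567–582.

[CZ] H.-D. Cao and D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010), 175–185.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012 version.

[DH] J. J. Duistermaat and G. J. Heckman, *On the variation in the cohomology of the symplectic form of the reduced phase space*, Invent. Math. 69 (1982), 259–268.

[Es] C. Esparza, *Shrinking gradient Kähler–Ricci solitons are simply-connected*, arXiv:2503.05838.

[Fr] T. Frankel, *Fixed points and torsion on Kähler manifolds*, Ann. of Math. 70 (1959), 1–8.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[Hi] F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.

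[HL] F. R. Harvey and H. B. Lawson, *Finite volume flows and Morse theory*, Ann. of Math. 153 (2001), 1–25.

[HZ] M. Hallgren and J. Zhang, *Singular Kähler–Ricci shrinkers and polarized Fano fibrations*, arXiv:2605.25213.

[Ko] S. Kobayashi, *On compact Kähler manifolds with positive definite Ricci tensor*, Ann. of Math. 74 (1961), 570–574.

[SZ] S. Sun and J. Zhang, *Kähler–Ricci shrinkers and Fano fibrations*, arXiv:2410.09661, revised version.

[Wu] S. Wu, *On the instanton complex of holomorphic Morse theory*, Comm. Anal. Geom. 11 (2003), 775–807.

[Wy] W. Wylie, *Complete shrinking Ricci solitons have finite fundamental group*, Proc. Amer. Math. Soc. 136 (2008), 1803–1806.
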